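\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\rots}{\operatorname{rot}^{*}}
\newcommand{\proof}[1][]{\noindent{\bf Proof#1:}\\}
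\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\title{Basis property of the modes of inhomogeneously filled electromagnetic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modes of a closed electromagnetic waveguide with inhomogeneous filling are the eigenvectors of an operator $\cA$ which is symmetric in an indefinite inner product. They are known to be complete. We prove that the root vectors of $\cA$ form a Riesz basis with parentheses, in $H_0(\rot)$ and in the natural trace space, for every Lipschitz cross-section, every frequency and every piecewise Lipschitz isotropic filling. A coaxial line with two dielectric layers shows that the parentheses cannot be omitted.
\end{abstract}

\section{Introduction}

Consider a cylinder $\Omega\times\R$ with perfectly conducting wall, filled with a medium whose permittivity $\eps$ and permeability $\mu$ depend on the point of the cross-section $\Omega\subset\R^2$. Its modes at the frequency $\omega>0$ are the solutions of
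\[
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\eps E
\]
which depend on $x_3$ through a factor $e^{i\beta x_3}$. Put $\rot e=\partial_1e_2-\partial_2e_1$ and $\rots\psi=(\partial_2\psi,-\partial_1\psi)$. The transverse field $e=(E_1,E_2)$ of a mode satisfies
\begin{equation}\label{op}
\cA e:=\mu\rots(\mu^{-1}\rot e)-\nabla\bigl(\eps^{-1}\dv(\eps e)\bigr)-\omega^2\eps\mu\, e=\lambda e,\qquad\lambda=-\beta^2,
\end{equation}
and for $\beta\ne0$ it determines the other components, see \cite{VD}.

For constant $\eps$ and $\mu$ the transverse electric (TE) and transverse magnetic (TM) modes, with finitely many others, form an orthogonal basis. For variable coefficients $\cA$ is not self-adjoint and may have non-real eigenvalues \cite{CS}. Mode matching methods and transparent boundary conditions nevertheless expand a given field in modes. The \emph{basis problem} asks whether such expansions converge.

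Completeness of the root vectors has been proved in increasing generality, see \cite{KM}, \cite{De}, \cite{SS} and \cite{HM}. The basis results known to us use separation of variables. They concern a circular cross-section with radial filling \cite{BDM}. In particular, Halla \cite{H} obtains a Riesz basis of $H_0(\rot)$ for radial step fillings of small contrast. It is shown in \cite{SS} that the system of all four transverse components is in general not a basis in $L^2$. That failure occurs already in a hollow guide, where the modes for $\beta$ and $-\beta$ become nearly parallel, and it does not concern \eqref{op}. To our knowledge the basis problem has remained open for general cross-sections.

We answer it as follows.
\begin{itemize}
\item Let $\Omega$ be Lipschitz and let the product $\eps\mu$ be piecewise Lipschitz, jumps being allowed. Then the root vectors of $\cA$ form a Riesz basis with parentheses. The parentheses may be placed anywhere in a subset of $(0,\infty)$ of density arbitrarily close to one (Theorem \ref{main}). Neither symmetry nor smallness is assumed.
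\item In general the root vectors do not form a Schauder basis. For a coaxial line with two dielectric layers, any non-zero contrast and any frequency, this happens for a residual set of interface radii. For these radii there are infinitely many non-real eigenvalues (Theorem \ref{coax}).
\end{itemize}

We share a Krein space setting with the approach of Jacob, Trunk and Winklmeier \cite{JTW} to damped vibrations. They regard a block operator as self-adjoint in a Krein space, show by a compactness argument that the spectrum near infinity is of one sign type, and derive a Riesz basis. For waveguides the indefinite product is the power flux, whose use goes back at least to \cite{ZK}. Up to a compact term it is the difference of the squared norms of a TE and a TM part. This selects the space $H_0(\rot)$ and a splitting in which $\cA$ consists of two self-adjoint blocks of opposite type and a skew-symmetric coupling, plus terms of lower order. In contrast to \cite{JTW}, both types are present near infinity. Their collisions produce the counterexample.

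For the positive result we have to control the coupling. The diagonal blocks have $O(R)$ eigenvalues below $R$. The theorem of Markus and Matsaev \cite[\S6]{M} then gives a basis with parentheses for \emph{bounded} perturbations; see \cite{Sh} and \cite{MS} for variants with local subordination conditions. If $\eps\mu$ has a jump, the coupling at energy $R$ can be as large as $R^{1/2}$. We show that its \emph{trace norm} at that energy is only $O(R)$, and that this suffices (Theorem \ref{abstract}). The proof uses a determinant, as do Markus and Matsaev, and a comparison with a dissipative operator in the manner of Naboko \cite{N}.

Section 2 collects facts on Krein spaces and analytic functions. Section 3 defines $\cA$ and estimates the coupling. The perturbation theorem is proved in Section 4 and applied in Section 5. Section 6 treats the coaxial line.

\section{Bases in Krein spaces and an auxiliary lemma}

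Let $(\cH,\la\cdot,\cdot\ra)$ be a Hilbert space. A bounded hermitian form $[\cdot,\cdot]$ with boundedly invertible Gram operator makes $\cH$ a Krein space. A densely defined $[\cdot,\cdot]$-symmetric operator with a real point in its resolvent set is self-adjoint in this space. Its Riesz projections for bounded spectral sets symmetric to $\R$ are then self-adjoint too, see \cite{AI}. We write $\|\cdot\|_{\rm tr}$ for the trace norm.

\begin{defn}
Let $P_k$ be bounded projections of finite rank with $P_kP_l=0$ for $k\neq l$. They define a \emph{Riesz basis with parentheses} if, for some $C$ and all $x\in\cH$, the series $\sum P_kx$ converges unconditionally to $x$ and
\[
C^{-1}\|x\|^2\le\sum\|P_kx\|^2\le C\|x\|^2 .
\]
\end{defn}

\begin{lem}\label{signs}
Let $P_k$ be projections of finite rank with $P_kP_l=0$ for $k\ne l$, and let $\|\sum c_kP_k\|\le C$ for all finite sequences with $|c_k|\le1$.
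\begin{enumerate}
\item The series $\sum P_k$ converges strongly and unconditionally to a projection $P_\infty$. If $P_\infty=I$, the $P_k$ define a Riesz basis with parentheses.
\item If $P_\infty=I$ and the $P_k$ are self-adjoint in a Krein space $(\cH,[\cdot,\cdot])$, there is a Riesz basis $(f_j)$ with $[f_i,f_j]=\pm\delta_{ij}$ such that each $f_j$ lies in some $\ran P_k$.
\end{enumerate}
\end{lem}
\proof
Averaging $\|\sum_{k\in F}\pm P_kx\|^2$ over the signs gives, for finite $F$,
\[
C^{-2}\Bigl\|\sum_{k\in F}P_kx\Bigr\|^2\le\sum_{k\in F}\|P_kx\|^2\le C^2\|x\|^2 .
\]
This proves 1. In 2, the Gram operator of $[\cdot,\cdot]$ with respect to the equivalent product $\sum\la P_k\cdot,P_k\cdot\ra$ is block diagonal, bounded and boundedly invertible. Diagonalize each block and normalize.
\qed

The next lemma is a uniform version of classical facts on boundary values in the upper half plane $\C_+$.

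\begin{lem}\label{cone}
For $b,\theta>0$ there are $\eta\in(0,1)$ and $c>0$ with the following property. Let $f$ be holomorphic in $\C_+$ with $|f|\le1$ and $|f(i)|\ge e^{-b}$. Then for all $x\in[-\frac12,\frac12]$ outside a set of measure at most $\theta$,
\[
|f(\zeta)|\ge c\qquad\text{if }\ 0<\im\zeta\le1\ \text{ and }\ |\re\zeta-x|\le\eta\im\zeta .
\]
\end{lem}
\proof
Let $a_j=u_j+iv_j$ be the zeros of $f$ and write $y=\im\zeta$. By the canonical factorization \cite[Chapter II]{Ga} there are $\gamma\ge0$ and a measure $\nu\ge0$ with
\[
-\log|f(\zeta)|=\gamma y+\int_\R\frac{y\,d\nu(t)}{|\zeta-t|^2}+\sum_j\log\frac{|\zeta-\bar a_j|}{|\zeta-a_j|}.
\]
The $j$th summand lies between $2yv_j/|\zeta-\bar a_j|^2$ and $2yv_j/|\zeta-a_j|^2$. Taking $\zeta=i$ we get
\[
\gamma+\int\frac{d\nu(t)}{1+t^2}+\sum_j\frac{2v_j}{|i-\bar a_j|^2}\le b .
\]
Hence, for $|\zeta|\le2$, the term $\gamma y$, the part of $\nu$ outside $[-3,3]$ and the zeros with $|a_j|>3$ contribute at most $Cb$. Moreover, $\nu_1=\nu|_{[-3,3]}+\sum_{|a_j|\le3}v_j\delta_{u_j}$ has mass at most $10b$.

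Discard all $x$ with $|x-u_j|<4\eta v_j$ for some $|a_j|\le3$. They form a set of measure at most $80\eta b$, which is below $\theta/2$ for small $\eta$. Take a remaining $x$ and $\zeta$ as in the statement. For $|a_j|\le3$ we have $|\zeta-a_j|\ge\eta v_j$. This is clear if $y\ge2v_j$, and otherwise $|\re\zeta-u_j|\ge2\eta v_j$. Thus $|\zeta-u_j|\le(1+\eta^{-1})|\zeta-a_j|$, and
\[
-\log|f(\zeta)|\le Cb+C_\eta\int\frac{y\,d\nu_1(t)}{|\zeta-t|^2}\le Cb+C'_\eta\,\nu_1^*(x),
\]
where $\nu_1^*$ is the Hardy--Littlewood maximal function \cite[Chapter I]{Ga}. By the weak type inequality, $\nu_1^*\le Cb/\theta$ outside a set of measure $\theta/2$.
\qed

\section{Framework and preliminary results}

We put $n=\eps\mu$ and work under two hypotheses.

\medskip
{\bf (A1)} $\Omega\subset\R^2$ is a bounded connected Lipschitz domain, possibly with holes. The functions $\eps,\mu\in L^\infty(\Omega)$ are real and bounded below by a positive constant, and $\omega>0$.

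{\bf (A2)} With $B_x=\Omega\cap B(x,h)$ and $\osc$ the essential oscillation,
\[
\sum_{x\in h\Z^2}\osc_{B_x}n\le C/h,\qquad 0<h\le1 .
\]

Condition (A2) holds if $\nabla n$ is bounded on $\Omega\setminus\Sigma$, where $\Sigma$ is a finite union of rectifiable curves. Indeed, $O(h^{-1})$ discs meet $\Sigma\cup\partial\Omega$, and on each of the other $O(h^{-2})$ discs in $\Omega$ the oscillation is $O(h)$. This covers all piecewise constant fillings with such interfaces, corners and junctions included.

Let $(\cdot,\cdot)$ be the product in $L^2$. The space $\cH=H_0(\rot)$ consists of all $e\in L^2(\Omega)^2$ with $\rot e\in L^2(\Omega)$ and $(\rot e,\chi)=(e,\rots\chi)$ for all $\chi\in H^1(\Omega)$. We abbreviate
\[
\psi_e=\mu^{-1}\rot e,\qquad p_e=-\eps^{-1}\dv(\eps e).
\]
For a mode, $\psi_e=i\omega H_3$ and $p_e=i\beta E_3$. The operator \eqref{op} acts in $\cH$ by
\[
\cA e=\mu\rots\psi_e+\nabla p_e-\omega^2ne .
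\]
Its domain consists of all $e\in\cH$ with $\psi_e\in H^1$, $p_e\in H_0^1$ and $\cA e\in\cH$.

Let $\cK_-=\ker\rot=(\rots H^1)^\perp$, and let $\cK_+$ be the set of $e\in\cH$ with $(\eps e,g)=0$ for all $g\in\cK_-$. Then $\cH=\cK_+\dotplus\cK_-$, and we write $e=e_++e_-$. By Poincar\'e's inequality $\rots H^1$ is closed. Hence $e\mapsto\psi_e$ maps $\cK_+$ bijectively onto $\{\psi\in L^2:\int\mu\psi=0\}$. Also $\eps e_+=\rots\chi$ for some $\chi\in H^1$ with mean zero, and $(e_+,\eps e_+)=(\rot e,\chi)$ gives
\begin{equation}\label{eplus}
\|e_+\|_{L^2}\le C\|\rot e\|_{(H^1)^*}.
\end{equation}
Thus
\[
\la e,f\ra=(\mu\psi_e,\psi_f)+\omega^2(\eps e_-,f_-)
\]
defines an equivalent norm $\|\cdot\|$ on $\cH$. The indefinite product is
\[
[e,f]=(\mu\psi_e,\psi_f)-\omega^2(\eps e,f)=\la e_+,f_+\ra-\la e_-,f_-\ra-\omega^2(\eps e_+,f_+).
\]
The last term is compact by \eqref{eplus}. So $(\cH,[\cdot,\cdot])$ is a Krein space unless $\omega$ belongs to a discrete set, the TE cut-off frequencies.

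Let $\phi_j$ be the Dirichlet eigenfunctions of $-\eps^{-1}\dv\eps\nabla$, orthonormal with weight $\eps$, with eigenvalues $\lambda_j^D$. Let $\chi_k$ be the non-constant Neumann eigenfunctions of $-\mu^{-1}\dv\mu\nabla$, orthonormal with weight $\mu$, with eigenvalues $\lambda_k^N$. The closed form
\[
\mathfrak t(e,f)=(\mu\rots\psi_e,\rots\psi_f)+\omega^2(\eps p_e,p_f)+\la e,f\ra
\]
on $\{e\in\cH:\psi_e\in H^1,\ p_e\in L^2\}$ defines a self-adjoint operator $T\ge1$ in $\cH$. It has an orthonormal basis of eigenvectors consisting of
\begin{itemize}
\item the fields in $\cK_+$ with $\psi_e=\chi_k$, with eigenvalues $1+\lambda_k^N$;
\item the fields $\omega^{-1}(\lambda_j^D)^{-1/2}\nabla\phi_j\in\cK_-$, with eigenvalues $1+\lambda_j^D$;
\item finitely many fields in $\cK_-$, one for each hole of $\Omega$, with eigenvalue $1$.
\end{itemize}
We denote by $\cH_s$ the scale of spaces with norms $\|e\|_s=\|T^{s/2}e\|$. On $\cH_1$ we define
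\begin{equation}\label{v}
\begin{split}
\mathfrak v(e,f)={}&\omega^2\bigl\{(n\rots\psi_e,f_-)-(ne_-,\rots\psi_f)\bigr\}\\
&-\omega^2(ne_+,\rots\psi_f)-\omega^4(\eps ne,f_-)-\la e,f\ra .
\end{split}
\end{equation}
The first line is the skew-symmetric coupling of $\cK_+$ and $\cK_-$. Clearly
\begin{equation}\label{sub}
|\mathfrak v(e,f)|\le C\bigl(\|e\|_1\|f\|+\|e\|\,\|f\|_1\bigr),
\end{equation}
so $\mathfrak t+\mathfrak v$ is closed and sectorial.

\begin{prop}\label{form}
The operator associated with $\mathfrak t+\mathfrak v$ is $\cA$. It is symmetric with respect to $[\cdot,\cdot]$, and it is self-adjoint in the Krein space if $\omega$ is not a TE cut-off frequency.
\end{prop}
\proof
For $u\in\cH$, $f\in\cH_1$ and $p\in H^1_0$ we have
\[
\la u,f\ra=(u,\rots\psi_f+\omega^2\eps f_-),\quad(\nabla p,\rots\psi_f)=0,\quad(\nabla p,\eps f_-)=(\eps p,p_f).
\]
This gives $\la\cA e,f\ra=(\mathfrak t+\mathfrak v)(e,f)$ for $e$ in the domain of $\cA$.

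Conversely, let $e\in\cH_1$ and $(\mathfrak t+\mathfrak v)(e,f)=\la u,f\ra$ for all $f\in\cH_1$. With $F=u-\mu\rots\psi_e+\omega^2ne\in L^2$ this reads
\[
\omega^2(\eps p_e,p_f)=(F,\rots\psi_f+\omega^2\eps f_-).
\]
The choice $f=\nabla\phi_j$ and Bessel's inequality give $\sum\lambda_j^D|(\eps p_e,\phi_j)|^2<\infty$, that is, $p_e\in H_0^1$. Then $F-\nabla p_e$ is orthogonal to $\rots H^1$ and to $\eps\cK_-$. Hence it vanishes, and $\cA e=u$.

Put $h_e=\rots\psi_e-\omega^2\eps e$, so that $\cA e=\mu h_e+\nabla p_e$. For $e,f$ in the domain of $\cA$,
\[
[\cA e,f]=(\cA e,h_f)=(\mu h_e,h_f)-\omega^2(\eps p_e,p_f),
\]
which is hermitian. Finally, all sufficiently negative numbers lie in $\rho(\cA)$.
\qed

\begin{rem}\label{trace}\rm
Write $e_-=\nabla\phi+g$ with $\phi\in H_0^1$ and $Tg=g$. Then $\|e\|_{-1}$ is equivalent to $\|\rot e\|_{(H^1)^*}+\|\phi\|_{L^2}+\|g\|_{L^2}$. A change of $\eps$ changes $e_-$ by at most $C\|\rot e\|_{(H^1)^*}$ in $L^2$, by \eqref{eplus}. So $\cH_{-1}$ does not depend on $\eps$ and $\mu$, and by interpolation neither does $\cH_{-1/2}$. For $\eps=\mu=1$, separation of variables identifies $\cH_{-1/2}$ with the space of tangential traces on a cross-section of the fields in $H_0(\curl,\Omega\times\R)$. This is the \emph{trace space} mentioned in the abstract.
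\end{rem}

Let $V:\cH_1\to\cH_{-1}$ be the operator of the form $\mathfrak v$, and let $\Pi_R$ be the spectral projection of $T$ for $[R/4,4R]$. The following estimate is the only place where (A2) is used.

\begin{lem}\label{tracenorm}
For $R\ge1$ we have $\dim\ran\Pi_R+\|\Pi_RV\Pi_R\|_{\rm tr}\le CR$.
\end{lem}
\proof
By Nash's inequality, the heat semigroups of the two scalar operators map $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$ for $0<t\le1$, see \cite[Section 2.4]{Da}. Taking $t=1/R$ we obtain, almost everywhere,
\begin{equation}\label{point}
\sum_{\lambda_j^D\le4R}|\phi_j|^2+\sum_{\lambda_k^N\le4R}|\chi_k|^2\le CR .
\end{equation}
Integration gives the bound on the dimension.

We may assume $R\ge8$. On $\ran\Pi_R$, \eqref{eplus} gives $\|e_+\|_{L^2}\le CR^{-1/2}\|e\|$, while $\|\nabla\psi_f\|_{L^2}\le CR^{1/2}\|f\|$. So the second line of \eqref{v} has norm $O(1)$ there, and trace norm $O(R)$. In the eigenbasis of $T$, the first line is given by the matrix $\omega(\lambda_j^D)^{-1/2}m_{jk}$ and the negative of its adjoint, where
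\[
m_{jk}=(n\rots\chi_k,\nabla\phi_j),\qquad R/8\le\lambda_j^D,\lambda_k^N\le4R .
\]
It remains to prove $\|m\|_{\rm tr}\le CR^{3/2}$.

Put $h=R^{-1/2}$. For a real cut-off function $w$, testing the eigenvalue equation with $w^2\phi_j$ gives
\[
\int\eps w^2|\nabla\phi_j|^2\le\int\eps\bigl(2\lambda_j^Dw^2+4|\nabla w|^2\bigr)|\phi_j|^2,
\]
and likewise for $\chi_k$. Take $w=1$ on $B(x,h)$, supported in $B(x,2h)$, with $|\nabla w|\le C/h$. By \eqref{point},
\begin{equation}\label{local}
\sum_j\int_{B_x}\bigl(|\nabla\phi_j|^2+h^{-2}|\phi_j|^2\bigr)+\sum_k\int_{B_x}|\nabla\chi_k|^2\le CR^2h^2=CR .
\end{equation}
Let $(w_x)_{x\in h\Z^2}$ be a smooth partition of unity with $w_x$ supported in $B(x,h)$ and $|\nabla w_x|\le C/h$. Let $n_x$ be the mean of $n$ over $B_x$. Since $w_x\phi_j\in H_0^1$, we have $(\rots\chi_k,\nabla(w_x\phi_j))=0$. Therefore
\[
m_{jk}=\sum_x\bigl((n-n_x)\rots\chi_k,\nabla(w_x\phi_j)\bigr).
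\]
The matrix belonging to $x$ has the form $Y_x^*(n-n_x)X_x$ with operators $X_x,Y_x:\ell^2\to L^2(B_x)^2$. By \eqref{local} their Hilbert--Schmidt norms are at most $CR^{1/2}$. So its trace norm is at most $CR\osc_{B_x}n$. Summation with (A2) gives $CR/h=CR^{3/2}$.
\qed

\section{Spectral projections}

In this section $T\ge1$ is any self-adjoint operator with compact resolvent in a Hilbert space $\cH$, and $\cH_s$ and $\Pi_R$ are defined as above. We assume that $V:\cH_1\to\cH_{-1}$ satisfies

\medskip
{\bf (B1)} $|\la Vx,y\ra|\le C(\|x\|_1\|y\|+\|x\|\,\|y\|_1)$ for $x,y\in\cH_1$,

{\bf (B2)} $\dim\ran\Pi_R+\|\Pi_RV\Pi_R\|_{\rm tr}\le CR$ for $R\ge1$.

\medskip\noindent
Let $A=T+V$ be the form sum. We write $P(r,r')$ for its Riesz projection for the strip $r<\re\lambda<r'$.

\begin{thm}\label{abstract}
Assume {\rm(B1)} and {\rm(B2)}, and let $\theta>0$. There is an unbounded set $\cE\subset(0,\infty)$ with
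\[
\limsup_{R\to\infty}\,|[0,R]\setminus\cE|/R\le\theta
\]
and the following property. For $r_0=-\infty$ and every sequence $r_1<r_2<\dots\to\infty$ in $\cE$, the projections $P(r_{k-1},r_k)$ define a Riesz basis with parentheses in $\cH_s$ for each $s\in(-1,1)$. The constants do not depend on the sequence.
\end{thm}

We prepare the proof with two lemmas.

\begin{lem}\label{basic}
The operator $A$ has compact resolvent, and $\|(A-z)^{-1}\|\le C/|z|$ for large $|z|$ with $|\arg z|\ge\pi/4$. Its Riesz projections are bounded from $\cH_{-1}$ to $\cH_1$. Each eigenvalue $\lambda$ has algebraic multiplicity at most $C(1+|\lambda|)$.
\end{lem}
\proof
Put $\Lambda=T+|z|$. For such $z$ we have $\|\Lambda(T-z)^{-1}\|\le C$, and (B1) gives $\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le C|z|^{-1/2}$. A Neumann series yields
\[
\|\Lambda^{1/2}(A-z)^{-1}\Lambda^{1/2}\|\le C .
\]
This proves the first two sentences. For fixed $z$, it also shows with (B2) that the $j$th singular value of $(A-z)^{-1}$ is $O(1/j)$. By Weyl's product inequality \cite[Chapter II]{GK} the same holds for its $j$th eigenvalue, which gives the last claim.
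\qed

\begin{lem}\label{window}
For $\theta>0$ and all large $R$ there is a set $\cE_R\subset I_R=[\frac9{10}R,\frac{11}{10}R]$ with $|I_R\setminus\cE_R|\le\theta R$ such that:
\begin{enumerate}
\item $\|(A-z)^{-1}\|\le C$ if $\re z\in\cE_R$.
\item For $r_0<\dots<r_q$ in $\cE_R$, $|c_i|\le1$ and $|s|<1$,
\[
\sum_{i=1}^qc_iP(r_{i-1},r_i)=\Pi_RJ\Pi_R+F,\qquad\|J\|\le C,\quad\|F\|_{\mathcal L(\cH_s)}\le CR^{(|s|-1)/2}.
\]
\end{enumerate}
Here $C$ does not depend on $R$, $q$, the $r_i$ or the $c_i$.
\end{lem}
\proof
Write $\Pi=\Pi_R$, $\Lambda=T+R$ and $S=\{z:|\re z-R|<R/2\}$.

\medskip
\emph{Step 1. Reduction to $\ran\Pi$.}
By (B1),
\[
\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le CR^{-1/2},\qquad\|\Lambda^{-1/2}V\Pi\|+\|\Pi V\Lambda^{-1/2}\|\le C .
\]
For $z\in S$ and $t\ge1$ outside $[R/4,4R]$ we have $|t-z|\ge c(t+R)$. Hence, for large $R$, the compression of $A-z$ to $\ran(I-\Pi)$ has an inverse $G(z)$. Extended by zero, it is holomorphic in $S$ and satisfies $\|\Lambda^{1/2}G(z)\Lambda^{1/2}\|\le C$. Put $X=GV\Pi$, $\widetilde X=\Pi VG$ and $W=\Pi VGV\Pi$. On $S$,
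\begin{equation}\label{X}
\|\Lambda^{1/2}X(z)\|+\|\widetilde X(z)\Lambda^{1/2}\|\le C,\qquad\|W(z)\|\le C_0 .
\end{equation}
Let $V_R=\Pi V\Pi$, and consider $L(z)=T-z+V_R-W(z)$ on $\ran\Pi$. If $L(z)$ is invertible, then $z\in\rho(A)$ and, by the Schur complement formula,
\begin{equation}\label{schur}
(A-z)^{-1}=G(z)+(\Pi-X(z))L(z)^{-1}(\Pi-\widetilde X(z)).
\end{equation}

\emph{Step 2. Invertibility in cones.}
In this step all operators act in $\ran\Pi$. Put
\[
Q=|V_R|+|V_R^*|+C_0+1 .
\]
Then $Q\ge1$, $\tr Q\le CR$ by (B2), and $\|Q\|\le CR^{1/2}$ by (B1). Define
\[
M(z)=Q^{-1/2}(T-z)Q^{-1/2},\qquad U(z)=Q^{-1/2}(V_R-W(z))Q^{-1/2},
\]
so that $L=Q^{1/2}(M+U)Q^{1/2}$. From $|\la V_Rx,y\ra|^2\le\la|V_R|x,x\ra\la|V_R^*|y,y\ra$ we get $\|U(z)\|\le1$. Moreover,
\begin{equation}\label{high}
\|M(z)^{-1}\|\le\frac{CR^{1/2}}{|\im z|},\qquad\|M(z)^{-1}\|_{\rm tr}\le\frac{CR}{|\im z|}.
\end{equation}

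Let $z\in S$ with $\im z>0$, and let $U_1$ be $U$ or $0$. The operator $N=M+U_1-2i$ satisfies $\im\la Nx,x\ra\le-\|x\|^2$. Hence $\|N^{-1}\|\le1$ and
\[
\|(N+2i)x\|^2=\|Nx\|^2+4\im\la Nx,x\ra+4\|x\|^2\le\|Nx\|^2 .
\]
So $\Theta=(M+U_1)N^{-1}$ is a holomorphic family of contractions. Its singular values are at most one, and therefore
\begin{equation}\label{det}
\|(M+U_1)^{-1}\|\le|\det\Theta|^{-1}.
\end{equation}
For $\im z<0$ the same holds with $N=M+U_1+2i$. Let $d(z)$, $\im z>0$, be the product of the two determinants at $z$ and of the complex conjugates of the two determinants at $\bar z$. It is holomorphic, and each factor has modulus at most one.

The function $\Phi(z)=\sin(\pi(z-R)/R)$ maps $S\cap\C_+$ conformally onto $\C_+$. The point $z_0=\Phi^{-1}(i)$ has $\im z_0>R/4$. By \eqref{high}, at $z_0$ and $\bar z_0$ we have $\|M^{-1}\|\le\frac12$ for large $R$, and $\|M^{-1}\|_{\rm tr}\le C$. Since
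\[
\Theta=(I+U_1M^{-1})\bigl(I+(U_1\mp2i)M^{-1}\bigr)^{-1},
\]
we get $|\det\Theta|\ge\exp(-5\|M^{-1}\|_{\rm tr})$ at these points. Thus $|d(z_0)|\ge e^{-b}$ with $b$ independent of $R$.

Apply Lemma \ref{cone} to $d\circ\Phi^{-1}$. Let $\cE_R$ be the set of $r\in I_R$ for which $\Phi(r)$ is not exceptional. We have $\Phi(I_R)\subset[-\frac12,\frac12]$ and $2/R\le\Phi'\le\pi/R$ on $I_R$, so $|I_R\setminus\cE_R|\le\theta R$. For $r\in I_R$ and $|z-r|\le2\delta R$,
\[
\Phi(z)-\Phi(r)=\Phi'(r)(z-r)(1+O(\delta)).
\]
Choose $\delta\le1/10$ small, depending only on $\eta$. Then $\Phi$ maps the points with $0<\im z\le\delta R$ and $|\re z-r|\le\frac\eta2\im z$ into the cone of Lemma \ref{cone} at $\Phi(r)$. We use \eqref{det} at these points and their conjugates, continuity at $z=r$, and \eqref{high} for $|\im z|\ge\delta R$. For large $R$ this gives
\begin{equation}\label{good}
\|M(z)^{-1}\|+\|(M(z)+U(z))^{-1}\|\le C
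\end{equation}
for all $z\in S$ such that $|\im z|\ge R/10$, or $|\re z-r|\le\frac\eta2|\im z|$ for some $r\in\cE_R$. As $Q\ge1$, also $\|L(z)^{-1}\|\le C$ there. Now \eqref{schur} proves assertion 1.

\medskip
\emph{Step 3. Contour integrals in $\ran\Pi$.}
Let $\gamma_i$ be the positively oriented boundary of the polygon
\[
r_{i-1}<\re z<r_i,\qquad|\im z|<\min\Bigl\{\tfrac R{10},\ \tfrac2\eta(\re z-r_{i-1}),\ \tfrac2\eta(r_i-\re z)\Bigr\}.
\]
Estimate \eqref{good} holds on $\gamma_i$ and in the rest of the strip outside the polygon. So $\gamma_i$ encloses exactly the eigenvalues of $A$ in that strip. Put $\gamma=\bigcup\gamma_i$. On $\gamma$ we have $|z-R|\le R/5$. We claim that
\begin{equation}\label{square}
\int_\gamma\|Q^{1/2}(T-z)^{-1}x\|^2\,|dz|\le C\|x\|^2,\qquad x\in\ran\Pi .
\end{equation}

Let $D=T-iQ$. Differentiating $\|e^{-itD}x\|^2$ gives $\int_0^\infty\|Q^{1/2}e^{-itD}x\|^2dt=\frac12\|x\|^2$. By the Paley--Wiener theorem, $z\mapsto Q^{1/2}(D-z)^{-1}x$ belongs to the Hardy space $H^2(\C_+)$, with squared norm $\pi\|x\|^2$. The upper half of $\gamma$ is a Lipschitz graph with constant $2/\eta$, so its arc length is a Carleson measure. Apply Carleson's embedding theorem \cite[Chapter II]{Ga} to each component, and use
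\[
Q^{1/2}(T-z)^{-1}=(I-iM(z)^{-1})\,Q^{1/2}(D-z)^{-1}
\]
together with \eqref{good}. This proves \eqref{square} for the upper half of $\gamma$. For the lower half use $T+iQ$.

The second resolvent identity, applied twice, gives
\[
L^{-1}-(T-z)^{-1}=-(T-z)^{-1}Q^{1/2}\bigl[U-U(M+U)^{-1}U\bigr]Q^{1/2}(T-z)^{-1}.
\]
The bracket is bounded on $\gamma$, and $\gamma$ is symmetric to $\R$. By \eqref{square} and the Cauchy--Schwarz inequality, the operators
\[
J_m=-\frac1{2\pi i}\sum_ic_i\oint_{\gamma_i}(z-R)^mL(z)^{-1}dz,\qquad m\ge0,
\]
differ from $\sum_ic_i(T-R)^m1_{(r_{i-1},r_i)}(T)$ by at most $C(R/5)^m$ in norm. Hence $\|J_m\|\le C(R/5)^m$.

\medskip
\emph{Step 4. Return to $\cH$.}
Let $X_m$ and $\widetilde X_m$ be the Taylor coefficients of $X$ and $\widetilde X$ at $R$. By \eqref{X} and Cauchy's estimate,
\[
\|\Lambda^{1/2}X_m\|+\|\widetilde X_m\Lambda^{1/2}\|\le C(2/R)^m .
\]
Integrate \eqref{schur} over $\gamma$. The holomorphic term $G$ drops out, and we obtain assertion 2 with $J=J_0$ and
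\[
F=-\sum_m\bigl(X_mJ_m\Pi+\Pi J_m\widetilde X_m\bigr)+\sum_{l,m}X_lJ_{l+m}\widetilde X_m .
\]
These series converge geometrically. For $|s|<1$ and $s_+=\max\{s,0\}$ we have $\|T^{s/2}\Lambda^{-1/2}\|\le R^{(s_+-1)/2}$ and $\|T^{s/2}\Pi\|\le CR^{s_+/2}$. Using this for $s$ and $-s$ gives $\|T^{s/2}FT^{-s/2}\|\le CR^{(|s|-1)/2}$.
\qed

\proof[ of Theorem \ref{abstract}]
We may assume $\theta<1$. Put $R_k=(11/10)^k$ and apply Lemma \ref{window} with $\theta/30$ in place of $\theta$, for $R=R_k$ and $k\ge k_0$. The sets
\[
\cE^{(k)}=\cE_{R_k}\cap\cE_{R_{k+1}}\cap[R_k,R_{k+1})
\]
miss at most the fraction $0.7\,\theta$ of $[R_k,R_{k+1})$. Fix $\rho_k\in\cE^{(k)}$ and let $\cE=[\rho_{k_0},\infty)\cap\bigcup_k\cE^{(k)}$. This set has the required density.

Let $(r_j)$ be a sequence as in the theorem. Adding points only strengthens the claim, so we may assume that it contains all $\rho_k$. Put $P_j=P(r_{j-1},r_j)$. By Lemma \ref{basic}, $P_1=P(-\infty,\rho_{k_0})$ has finite rank and is bounded in $\cH_s$. The points $r_j\in[\rho_{k-1},\rho_k]$ belong to $\cE_{R_k}$. So for a finite sequence with $|c_j|\le1$, Lemma \ref{window} gives
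\[
\sum_jc_jP_j=c_1P_1+\sum_k\Pi_{R_k}J^{(k)}\Pi_{R_k}+\sum_kF^{(k)} .
\]
The terms of the first sum are uniformly bounded in $\cH_s$, and the intervals $[R_k/4,4R_k]$ have bounded overlap. The norms of the $F^{(k)}$ decay geometrically. Hence $\sum c_jP_j$ is uniformly bounded in $\cH_s$, and Lemma \ref{signs} applies.

It remains to show $P_\infty=I$. Let $x\in\cH$ and $P_\infty x=0$. Then every Riesz projection of $A$ annihilates $x$, so $(A-z)^{-1}x$ is entire. By Lemmas \ref{basic} and \ref{window} it is uniformly bounded on the boundaries of the regions $\{\re z<\rho_k,\ |z|<\sqrt2\rho_k\}$. Hence it is constant. It tends to zero along the negative axis, and so $x=0$. Thus $P_\infty=I$ in $\cH$. The same follows in $\cH_s$, by inclusion for $s>0$ and by density for $s<0$.
\qed

\section{Expansion in modes}

We return to the waveguide. From now on $P(r,r')$ refers to $\cA$.

\begin{thm}\label{main}
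Assume {\rm(A1)} and {\rm(A2)}, and let $\theta>0$. There is an unbounded set $\cE\subset(0,\infty)$, whose complement has upper density at most $\theta$, such that the following holds for $r_0=-\infty$ and every sequence $r_1<r_2<\dots\to\infty$ in $\cE$.
\begin{enumerate}
\item The finite rank projections $P_k=P(r_{k-1},r_k)$ define a Riesz basis with parentheses in $\cH_s$ for $|s|<1$. In particular this is true in $H_0(\rot)$ and in the trace space $\cH_{-1/2}$.
\item If $\omega$ is not a TE cut-off frequency, the spaces $\ran P_k$ are mutually orthogonal with respect to $[\cdot,\cdot]$. There is a Riesz basis $(f_j)$ of $H_0(\rot)$ with $[f_i,f_j]=\pm\delta_{ij}$, each member of which is a combination of root vectors from a single $\ran P_k$.
\end{enumerate}
\end{thm}

In terms of truncated modal series, the result reads as follows.

\begin{cor}\label{trunc}
For $|s|<1$ the projections $P(-\infty,r)$, $r\in\cE$, are uniformly bounded in $\cH_s$. For each $e\in\cH_s$ we have $P(-\infty,r)e\to e$ as $r\to\infty$ in $\cE$.
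\end{cor}

\proof[ of Theorem \ref{main} and Corollary \ref{trunc}]
By Proposition \ref{form}, $\cA=T+V$. Condition (B1) is \eqref{sub} and (B2) is Lemma \ref{tracenorm}. So assertion 1 follows from Theorem \ref{abstract}. The corollary follows as well, since the sequence is arbitrary and the constants do not depend on it. The strips are symmetric to $\R$. Hence in the situation of assertion 2 the $P_k$ are self-adjoint in the Krein space, and Lemma \ref{signs} completes the proof.
\qed

\begin{rem}\rm
Only the product $\eps\mu$ has to satisfy (A2); the factors may be merely measurable. We make no claim for products which violate (A2), or for anisotropic media.
\end{rem}

\section{Example: coaxial line with two dielectric layers}

Let $0<a_1<a<a_2$, $\Omega=\{a_1<|x|<a_2\}$ and $\mu=1$. Let $\eps=\eps_1$ for $|x|<a$ and $\eps=\eps_2$ for $|x|>a$, with positive constants $\eps_1\ne\eps_2$. Theorem \ref{main} applies for every $a$.

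\begin{thm}\label{coax}
Fix $a_1,a_2,\eps_1,\eps_2$ and $\omega$. For all $a$ in a dense $G_\delta$ subset of $(a_1,a_2)$, the operator $\cA$ has infinitely many non-real eigenvalues, and no system of its root vectors is a Schauder basis of $\cH_s$ for any $s\in(-1,0]$.
\end{thm}
\proof
\emph{Step 1. The dispersion relation.}
Let $(r,\vartheta)$ be polar coordinates, $\delta=\eps_1-\eps_2$ and $k_j^2=\lambda+\omega^2\eps_j\neq0$. In layer $j$ consider
\[
f''+r^{-1}f'+(k_j^2-r^{-2})f=0 .
\]
Let $Z_j$ and $Y_j$ be non-zero solutions with $Z_j(a_j)=0$ and $Y_j'(a_j)=0$. For $\alpha,\alpha'\in\C$ and $\{j,l\}=\{1,2\}$ define in layer $j$
\[
p=\alpha Z_l(a)Z_j(r)e^{i\vartheta},\quad\psi=i\alpha'Y_l(a)Y_j(r)e^{i\vartheta},\quad e=k_j^{-2}(\rots\psi+\nabla p).
\]
Then $p\in H_0^1$ and $\psi\in H^1$. In each layer $\rot e=\psi$ and $-\dv e=p$, and $e_\vartheta=0$ on the walls. Hence $\cA e=\lambda e$ provided that $e_\vartheta$ and $\eps e_r$ are continuous at $r=a$. With all functions evaluated at $a$, these two conditions are
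\begin{align*}
\alpha'(k_1^2Y_1Y_2'-k_2^2Y_1'Y_2)&=\alpha\,\omega^2\delta Z_1Z_2/a,\\
\alpha(\eps_1k_2^2Z_1'Z_2-\eps_2k_1^2Z_1Z_2')&=\alpha'\lambda\delta Y_1Y_2/a .
\end{align*}
For a parameter $\kappa>0$, denote the two brackets by $\kappa^2F_+$ and $F_-$. We choose $\alpha=\lambda\delta Y_1Y_2/a$ and $\alpha'=F_-$. Then both conditions hold if
\begin{equation}\label{disp}
F_+F_-+K=0,\qquad K=-\frac{\omega^2\delta^2\lambda}{a^2\kappa^2}\,Z_1Z_2Y_1Y_2 .
\end{equation}

\emph{Step 2. Asymptotics.}
Fix $a_0\in(a_1,a_2)$ such that $\ell_1=a_0-a_1$ and $\ell_2=a_2-a_0$ have a rational ratio. Let $\kappa\to\infty$ through values with $\kappa\ell_1,\kappa\ell_2\in2\pi\Z$, and put
\[
\lambda=\kappa^2+\sigma,\qquad a=a_0+\tau\kappa^{-2},\qquad\sigma\in\C,\ \tau\in\R .
\]
The substitution $u=\sqrt r f$ gives $-u''+qu=k_j^2u$ with $q=3/(4r^2)$. Let $t=|r-a_j|$, and let $C_j,S_j$ be the solutions with $C_j=\dot S_j=1$ and $\dot C_j=S_j=0$ at $t=0$, where the dot is $d/dt$. Let $q_j$ be half the integral of $q$ over $[0,t]$. For bounded $\im k_j$, the standard expansions \cite[Chapter 1]{PT} give, with errors $O(1/|k_j|)$,
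\begin{gather*}
C_j\approx\dot S_j\approx\cos k_jt,\qquad k_j^2S_j\approx-\dot C_j\approx k_j\sin k_jt-q_j\cos k_jt .
\end{gather*}
At $r=a$ we have $\cos k_jt\to1$. The last expression tends to
\[
s_1=\tau+\tfrac12\ell_1\sigma+\text{const}\quad(j=1),\qquad s_2=-\tau+\tfrac12\ell_2\sigma+\text{const}\quad(j=2),
\]
with real constants. We normalize
\[
Z_j=\sqrt{a/r}\,S_j,\qquad Y_j=\sqrt{a/r}\,\Bigl(C_j-\frac{(-1)^j}{2a_j}S_j\Bigr).
\]
Then at $r=a$, locally uniformly in $(\sigma,\tau)$,
\begin{gather*}
\kappa^2Z_j\to s_j,\qquad Z_1'\to1,\qquad Z_2'\to-1,\qquad Y_j\to1,\\
Y_j'\to(-1)^js_j+\frac1{2a_j}-\frac1{2a_0}.
\end{gather*}
With $c=\frac1{2a_1}-\frac1{2a_2}>0$ we obtain
\begin{equation}\label{lim}
F_+\to s_1+s_2-c,\qquad F_-\to\eps_2s_1+\eps_1s_2,\qquad\kappa^4K\to-\frac{\omega^2\delta^2}{a_0^2}\,s_1s_2 .
\end{equation}
These functions are holomorphic in $\sigma$, continuous in $\tau$, and real for real $\sigma$.

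\medskip
\emph{Step 3. A collision.}
The limits of $F_\pm$ are affine and strictly increasing in $\sigma$. Their zero lines cross transversally at a real point $(\sigma_*,\tau_*)$, where $s_1=c\eps_1/\delta$ and $s_2=-c\eps_2/\delta$. Thus $s_1s_2<0$ there. Choose a closed disc $B$ around $\sigma_*$ and an interval $[\tau_-,\tau_+]$ around $\tau_*$ so small that $s_1s_2<0$ for real $\sigma\in B$ and $\tau\in[\tau_-,\tau_+]$. Shrink the interval so that both limit zeros stay in the interior of $B$.

Let $\kappa$ be large and $\tau\in[\tau_-,\tau_+]$. By \eqref{lim} and Rouch\'e's theorem, each of $F_\pm$ has one zero in $B$, which is real, and \eqref{disp} has two roots in $B$. On $B\cap\R$ the functions $F_\pm$ are increasing and $K>0$.

The zeros of $F_+$ and $F_-$ are in opposite order for $\tau=\tau_-$ and $\tau=\tau_+$. So they coincide for some $\tau_0$. Then $F_+F_-\ge0$ on $B\cap\R$, and the two roots of \eqref{disp} are non-real and conjugate. For $\tau=\tau_+$ the roots are close to two distinct real points, hence real. Let $\tau_1$ be the first value after $\tau_0$ at which they are real.

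As $\tau\uparrow\tau_1$, the non-real roots $\lambda$ and $\bar\lambda$ tend to the same real limit. At this limit $F_+F_-=-K\ne0$, so $\alpha'\ne0$ and $\psi\ne0$. The pair $(e,\psi)$ of Step 1 depends continuously on $(\lambda,a)$ in $L^2$. Hence, for all $\tau<\tau_1$ close to $\tau_1$, the eigenvectors $e$ and $e'$ for $\lambda$ and $\bar\lambda$ satisfy
\begin{equation}\label{close}
\|e-e'\|_{L^2}+\|\rot(e-e')\|_{L^2}<|\lambda|^{-2}\|\rot e\|_{(H^1)^*}.
\end{equation}

\emph{Step 4. Conclusion.}
Let $O_N$ be the interior of the set of all $a$ for which \eqref{close} holds for eigenvectors belonging to some pair $\lambda\neq\bar\lambda$ with $|\lambda|>N$. By Step 3, $O_N$ contains intervals arbitrarily close to each admissible $a_0$. So it is dense, and $\bigcap_NO_N$ is a dense $G_\delta$ set.

Fix $a$ in this set and $s\in(-1,0]$. There are infinitely many non-real eigenvalues $\lambda$ with \eqref{close}. Their Riesz projections satisfy $P_\lambda(e-e')=e$. By Remark \ref{trace}, $\|e\|_s\ge c'\|\rot e\|_{(H^1)^*}$, and therefore $\|P_\lambda\|_{\mathcal L(\cH_s)}\ge c''|\lambda|^2$.

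Suppose that a system of root vectors is a Schauder basis of $\cH_s$. Its coordinate projections of rank one are uniformly bounded, and $P_\lambda$ is the sum of those belonging to $\lambda$. By Lemma \ref{basic} there are at most $C(1+|\lambda|)$ of them. So $\|P_\lambda\|_{\mathcal L(\cH_s)}=O(|\lambda|)$, a contradiction.
\qed

\begin{rem}\rm
The colliding modes have opposite sign in the indefinite product. Take $\tau=\tau_+$. At the root near the zero of $F_+$, the norm $\|\psi\|_{L^2}$ is of order $1$ and $\|e\|_{L^2}=O(\kappa^{-1})$, so $[e,e]>0$. At the other root $\|\psi\|_{L^2}=O(\kappa^{-4})$ and $\|e\|_{L^2}$ is of order $\kappa^{-2}$, so $[e,e]<0$. The contrast $\delta$ may be arbitrarily small. Thus the small contrast result of \cite{H} for the disc does not extend to the annulus.
\end{rem}

\end{document}
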